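\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thmx}{Theorem}
\renewcommand{\theThmx}{\Alph{Thmx}}
\newtheorem{Corx}[Thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{t}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\step}[2]{\medskip\noindent\emph{\underline{Step #1}: #2}}

\title{\Large\textbf{A local limit theorem for the volume of rigid loop--$O(n)$ maps}}
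\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider rigid loop--$O(n)$ bipartite planar maps of perimeter $2p$ at a non-generic critical point, with $n\in(0,2]$ and arbitrary face weights. We show that the volume has a scaling limit if and only if the partition function, divided by its exponential growth, is regularly varying in $p$. This always holds when $n=2$ or when the face degrees are bounded. We then prove a local limit theorem, which also gives the convergence of moments. This strengthens the convergence in distribution obtained for quadrangulations by A\"id\'ekon, Da Silva and Hu \cite{ADH}, and settles the volume part of a conjecture of Kammerer \cite{Kam}.

The local limit theorem follows from an asymptotic formula for the weight of the maps with $m$ vertices, which is uniform in the perimeter. When $n=2$ and $p$ is fixed, this weight is equivalent to an explicit multiple of $m^{-2}(\ln m)^{-2}$. The proofs rest on an exact expression for the Laplace transform of the volume.
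\end{abstract}

\tableofcontents

\section{Introduction}

The volume, or number of vertices, is the discrete counterpart of the Liouville area of a random surface. For critical loop--$O(n)$ quadrangulations, A\"id\'ekon, Da Silva and Hu \cite{ADH} found its limit in distribution as the boundary gets long. In this paper we estimate the probability that the volume takes a given value, and we do so for the rigid model with general face weights.

\subsection{Rigid loop--$O(n)$ maps}

\noindent\textbf{Definition of the loop model.}
We use the setting of \cite{BBG,Bud18}. Maps are planar, rooted and bipartite, and the \textbf{perimeter} is the degree of the root face. A rigid loop configuration $\boldsymbol\ell$ is a family of disjoint simple cycles of the dual map that avoid the root face, visit only quadrangles, and cross each of them through opposite edges. Fix $n\in(0,2]$, $h>0$ and a sequence $\q=(q_k)_{k\ge1}$ of non-negative numbers. A decorated map receives a weight $n$ per loop, $h$ per visited quadrangle, and $q_k$ per unvisited internal face of degree $2k$.

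Let $F_{p,m}$ be the total weight of decorated maps with perimeter $2p$ and $m$ vertices, and put
\[
F_p(u):=\sum_m F_{p,m}u^m,\qquad F_p:=F_p(1),\qquad b:=\frac1\pi\arccos\frac n2\in\Big[0,\frac12\Big).
\]
When $F_p<\infty$, the normalised weights define a law $\PP^{(p)}$. We write $V$ for the \textbf{volume} and $\overline V(p):=\EE^{(p)}[V]$.

There may be a parity constraint on $V$. Euler's formula gives $V=p+1+\sum(\frac12\deg(\mathfrak f)-1)$, the sum being over the internal faces $\mathfrak f$, and every loop has even length. Set $d=2$ if $q_k=0$ for all even $k$, and $d=1$ otherwise. Then
\[
V\ge p+1\qquad\text{and}\qquad V\in\mathcal L_p:=\{m\ge1:\ m\equiv p+1\bmod d\}.
\]

\head{Criticality.}
The triple $(\q,h,n)$ is \textbf{non-generic critical} if all the $F_p$ are finite and $F_p^{1/p}\to1/h$. The following condition will play a central role:
\begin{equation}\label{R}\tag{R}
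p\mapsto h^pF_p\ \text{ is regularly varying, with an index denoted by }-\alpha-\tfrac12 .
\end{equation}
If $n<2$ and $\q$ has finite support, then \eqref{R} holds with $\alpha=\frac32-b$ (\textbf{dense} phase) or $\alpha=\frac32+b$ (\textbf{dilute} phase) \cite{BBG,Bud18}. If $n=2$, it holds for every $\q$, with $\alpha=\frac32$ \cite{Kam}. Both facts will be recovered along the way.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\emph{Throughout the paper, $(\q,h,n)$ is a fixed non-generic critical triple with $n\in(0,2]$. The positive constants $c,C$ may depend on it and may change from line to line.}
\end{minipage}}

\subsection{Previously known results on the volume}

\noindent\textbf{The scaling limit for quadrangulations.}
Suppose that $q_k=0$ for $k\ne2$. For $n<2$, one has
\begin{equation}\label{eq:known}
h^pF_p\sim Cp^{-\alpha-1/2},\qquad \overline V(p)\sim C'p^{\min(2,\,2\alpha-1)},
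\end{equation}
by \cite{BBG} and \cite[Proposition 9]{Bud18}. Chen, Curien and Maillard \cite{CCM} conjectured that $V/\overline V(p)$ converges in distribution to the limit $W_\infty$ of the Malthusian martingale of their cascade, and they computed the law of $W_\infty$. The main theorem of \cite{ADH} proves this conjecture. It also shows that, for $n=2$, the variable $V\ln p/\overline V(p)$ has an inverse-exponential limit, as predicted in \cite{AD}. The proof goes through the branching structure of the nested loops, and gives no information on $\PP^{(p)}(V=m)$ or on moments of order larger than one. Kammerer \cite[Section 1.3]{Kam} conjectured that the $O(2)$ results of \cite{ADH} extend to all critical rigid $O(2)$ models.

\head{Maps with fixed volume.}
The closest local results we know are those of Borot, Bouttier and Duplantier \cite{BBD}. They treat triangulations with bending energy and $n<2$, and obtain large-volume asymptotics when the perimeter is fixed or of the natural order. They use an elliptic solution and a $\Delta$-analyticity property, which they also discuss for the rigid model. In particular, the exponents in Corollary~\ref{C}(ii) below are not new.

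A correction $(\ln m)^{-2}$ is expected for matter of central charge one, and was established for Eulerian orientations in \cite{BE}. There has also been much recent progress on Fortuin--Kasteleyn maps \cite{BD,DHPW,OAI}. These works concern a different model and are not used here.

\subsection{Main results and outline}

\noindent\textbf{The limit law.}
Let $K_\nu$ be the modified Bessel function of the second kind. For $\theta\in[2-2b,2]$, let $\mathcal V$ be the positive random variable such that
\begin{equation}\label{eq:limitlaw}
\EE[\e^{-\lambda\mathcal V}]=\frac1Z\int_{\lambda^{1/\theta}}^\infty x^{\theta+b-1}K_b(x)\,\dd x,\qquad Z:=2^{\theta+b-2}\,\Gamma\Big(\frac\theta2\Big)\Gamma\Big(\frac\theta2+b\Big).
\end{equation}
We check in Section~\ref{s:bessel} that $\mathcal V$ exists and has a positive continuous density $f$ on $(0,\infty)$. If $\theta=2$, then $1/(4\mathcal V)$ is a standard Gamma variable with parameter $1+b$. If $n<2$ and $\theta\in\{2-2b,2\}$, then $\mathcal V/\EE[\mathcal V]$ has the law of $W_\infty$ given in \cite[Theorem 9]{CCM}.

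\head{Statement of the main results.}

\begin{Thmx}\label{A}
\begin{enumerate}
\item[(i)] Condition \eqref{R} holds if and only if, for some sequence $w(p)>0$, the variable $V/w(p)$ under $\PP^{(p)}$ converges in distribution to a finite limit which is not almost surely zero. This is the case whenever $n=2$ or $\q$ has finite support.
\item[(ii)] Assume \eqref{R}. Then $\theta:=\alpha+\frac12-b$ lies in $[2-2b,2]$. There is a sequence $v(p)$, regularly varying with index $\theta$, such that for every real $r<2+2b/\theta$,
\[
\sup_{m\in\mathcal L_p}\ \Big(\frac m{v(p)}\Big)^{r}\ \bigg|\frac{v(p)}d\,\PP^{(p)}(V=m)-f\Big(\frac m{v(p)}\Big)\bigg|\underset{p\to\infty}{\longrightarrow}0 .
\]
In particular $V/v(p)\to\mathcal V$ in distribution, together with all moments of real order less than $1+2b/\theta$.
\item[(iii)] Under \eqref{R}, $v(p)\sim\overline V(p)/\EE[\mathcal V]$ if $n<2$, and $v(p)\sim2\overline V(p)/\ln p$ if $n=2$.
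\end{enumerate}
\end{Thmx}

We deduce the local limit theorem from a stronger statement, in which the perimeter need not tend to infinity. Define
\begin{equation}\label{eq:Phi}
\Phi(x):=\frac{2^b\theta Z}{\Gamma(1-b)}\,x^{-2\theta-2b}f(x^{-\theta})\quad(x>0),\qquad\Phi(0):=\frac1{\theta\,\Gamma(1-2b/\theta)} .
\end{equation}

\begin{Thmx}\label{B}
Assume \eqref{R}. The function $\Phi$ is positive and continuous on $[0,\infty)$. There are a constant $c>0$ and positive sequences $(A_p)$, $(B_m)$, $(\tau_m)$ such that, as $m\to\infty$ and uniformly over all $p\ge1$ with $m\in\mathcal L_p$,
\[
h^pF_{p,m}=d\,A_pB_m\Big(\Phi(p\tau_m)+o\big(\e^{-cp\tau_m}\big)\Big).
\]
The number $A_p$ depends only on $p$ and $n$. The sequences $B_m$ and $\tau_m$ are regularly varying, with respective indices $-2-2b/\theta$ and $-1/\theta$.
\end{Thmx}

In particular, the moments of $V$ of order greater than $1+2b/\theta$ are infinite, so the threshold for moments in Theorem~\ref{A} cannot be raised.

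\begin{Corx}\label{C}
\begin{enumerate}
\item[(i)] Let $n=2$, let $\q$ be arbitrary and fix $\eps>0$. As $m\to\infty$, uniformly over $p\le m^{1/2-\eps}$ with $m\in\mathcal L_p$,
\[
h^pF_{p,m}\sim\frac{4d}{m^2(\ln m)^2}\sum_{k=1}^p\frac1{2k-1}.
\]
\item[(ii)] Let $n<2$ and let $\q$ have finite support. For fixed $p$ and $m\to\infty$ in $\mathcal L_p$, the probability $\PP^{(p)}(V=m)$ is equivalent to a constant times $m^{-2-b}$ in the dilute phase, and to a constant times $m^{-2-b/(1-b)}$ in the dense phase.
\end{enumerate}
\end{Corx}

\begin{rem}
For $n=2$, Theorem~\ref{A} gives $V\ln p/\overline V(p)\to1/(2\mathcal E)$, where $\mathcal E$ is a standard exponential variable. The version of \cite{ADH} available to us states the limit as $D_\infty$, which has the law of $1/\mathcal E$. The factor $2$ appears to be lost in the last step of the proof there. In the notation of that paper, the sum obtained is asymptotic to $-\sum_{|u|=\ell}Z_\alpha(u)^2\ln Z_\alpha(u)$, which equals $D_\ell/2$.
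\end{rem}

\head{Method.}
We do not use the cascade. We put a weight $u$ on the vertices and write $h^pF_p'(u)$ as a function $G_p$, which does not depend on $\q$ or $h$, evaluated at a single parameter $\kappa(u)$. This kind of universality for pointed maps is known: see \cite{Bud18} for $u=1$, and \cite{EK,BBD} for the resolvent approach. For maps without loops it is the basis of the volume computation in \cite{Bud16}.

The matrix that defines $G_p$ has a derivative of rank one. As in the Gelfand--Levitan--Marchenko method of inverse scattering, this produces a $2\times2$ differential system. Related operators were diagonalised with elliptic functions in \cite{Bud20}, but we only need the differential system and positivity. They give estimates which are uniform in $p$ and which extend to complex $u$.

\head{Organisation of the paper.}
Section~\ref{s:prelim} contains preliminaries. The exact formula is derived in Section~\ref{s:exact}, and its ingredients are estimated in Section~\ref{s:est}. Section~\ref{s:crit} proves the criterion of Theorem~\ref{A}(i), and Section~\ref{s:proof} proves the remaining results. Appendix~\ref{s:app} gives closed formulas for $n=2$.

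\section{Preliminaries}\label{s:prelim}

We freely use the standard theorems on regular variation (uniform convergence, characterisation, Potter's bounds, Karamata's theorems) from \cite[Chapter 1]{BGT}. We set $\beta_p:=4^{-p}\binom{2p}p$, and recall that $p\beta_p^2$ increases to $1/\pi$.

\subsection{The gasket decomposition with a weight per vertex}

Let $W_p(\mathbf g,u)$ be the total weight of undecorated maps of perimeter $2p$, with a weight $g_k$ per internal face of degree $2k$ and $u$ per vertex. We rely on two known facts.
\begin{enumerate}
\item[(a)] (\cite{BDG}; see also \cite[Chapter 3]{Cur}.) Let $R(\mathbf g,u)\in(0,\infty]$ be the smallest solution of
\begin{equation}\label{eq:R}
R=u+\sum_{k\ge1}\binom{2k-1}kg_kR^k .
\end{equation}
It is a power series in $u$ and the $g_k$ with non-negative coefficients, and $\partial_uW_p=\binom{2p}pR^p$.
\item[(b)] (\cite{BBG}.) One has $F_p(u)=W_p(\hat\q(u),u)$, where $\hat q_k(u):=q_k+nh^{2k}F_k(u)$.
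\end{enumerate}
The vertex weight causes no difficulty in (b), because each vertex lies either in the gasket or inside exactly one outermost loop. Define
\[
\kappa(u):=4hR(\hat\q(u),u),\qquad \tilde q_k:=h^{-k}q_k-h^{-1}\mathbf 1_{\{k=1\}},\qquad X_p(u):=h^pF_p(u),\qquad X_0(u):=u .
\]

\begin{lem}\label{l:kappa}
The function $\kappa$ is a probability generating function with $\kappa(0)=0$, and $|\kappa(u)|<1$ whenever $|u|\le1$ and $u^d\ne1$. The quantities $\tilde q_k$ and $\sup_{|u|\le1}|X_k(u)|$ are $O(\sqrt k)$. Finally, for $u\in(0,1)$ and $p\ge0$,
\begin{equation}\label{eq:linear}
X_p=-\frac{\phi_p}2\sum_{k\ge1}\frac k{p+k}\,\phi_k\,(\tilde q_k+nX_k),\qquad\text{where }\phi_k=\beta_k\kappa(u)^k .
\end{equation}
\end{lem}

\begin{proof}
Fix $u\in(0,1]$ and $\mathbf g=\hat\q(u)$. By (a) and (b),
\begin{equation}\label{eq:intR}
F_p(u)=\binom{2p}p\int_0^uR(\mathbf g,s)^p\,\dd s .
\end{equation}
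Hence $R(\mathbf g,s)<\infty$ for $s<u$. Since $g_2>0$, equation \eqref{eq:R} then forces $R(\mathbf g,s)\le1/(3g_2)$, and this bound extends to $s=u$ by monotone convergence. Taking $p$-th roots in \eqref{eq:intR} at $u=1$ gives $\kappa(1)=1$. Equation \eqref{eq:R} at $u=1$ now shows that $\sum_k\beta_kh^{-k}\hat q_k(1)<\infty$, which gives the $O(\sqrt k)$ bounds.

The series $\kappa$ has non-negative coefficients and no constant term. The coefficients of $u$ and $u^3$ are positive, because $F_1(u)$ contains the term $u^2$. So is the coefficient of $u^k$ when $q_k>0$. This proves the claim on $|\kappa(u)|$.

In \eqref{eq:intR}, substitute $s=r-\sum_k\binom{2k-1}kg_kr^k$, where $r$ runs from $0$ to $R=\kappa(u)/(4h)$. We get
\[
F_p(u)=\binom{2p}pR^p\bigg(\frac R{p+1}-\sum_{k\ge1}\frac k{p+k}\binom{2k-1}k\hat q_k(u)R^k\bigg).
\]
This is \eqref{eq:linear}, since $\binom{2k}k(hR)^k=\phi_k$ and $R=\phi_1/(2h)$. The case $p=0$ is \eqref{eq:R}.
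\end{proof}

\subsection{Bessel functions and the limit law}\label{s:bessel}

We use the following formulas from \cite[Chapter 10]{DLMF}. One has $(x^bK_b)'=-x^bK_{1-b}$. As $x\to\infty$, $K_b(x)\sim\sqrt{\pi/(2x)}\,\e^{-x}$. As $x\to0$, $x^\nu K_\nu(x)\to2^{\nu-1}\Gamma(\nu)$ for $\nu>0$. Moreover $\int_0^\infty x^{\theta+b-1}K_b(x)\,\dd x=Z$, and
\begin{align}
x^bK_b(x)&=\frac{2^b\sqrt\pi}{\Gamma(\frac12-b)}\int_1^\infty\e^{-xw}(w^2-1)^{-b-1/2}\,\dd w,\label{eq:K1}\\
K_b(sx)&=\frac12\Big(\frac s{2x}\Big)^b\int_0^\infty\e^{-x^2\xi-s^2/(4\xi)}\,\xi^{-b-1}\,\dd\xi.\label{eq:K2}
\end{align}

Let $\theta>1$, and let $\mathsf s$ be the stable density with Laplace transform $\exp(-\lambda^{1/\theta})$. It is bounded, continuous and positive on $(0,\infty)$. Hence
\[
f(y):=\frac{2^b\sqrt\pi}{\theta Z\,\Gamma(\frac12-b)}\,\frac1y\int_1^\infty(w^2-1)^{-b-1/2}\,w^{-\theta}\,\mathsf s(yw^{-\theta})\,\dd w
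\]
is continuous and positive. By \eqref{eq:K1}, $yf(y)$ has Laplace transform $(\theta Z)^{-1}\lambda^{b/\theta}K_b(\lambda^{1/\theta})$. Integrating in $\lambda$ shows that $f$ is a probability density satisfying \eqref{eq:limitlaw}. Differentiating instead gives
\begin{equation}\label{eq:y2f}
\int_0^\infty\e^{-\lambda y}y^2f(y)\,\dd y=\frac1{\theta^2Z}\,\lambda^{(1+b)/\theta-1}K_{1-b}(\lambda^{1/\theta}).
\end{equation}
We will also need the function $\mathsf k(x):=\frac{2^b}{\Gamma(1-b)}x^{1-b}K_{1-b}(x)$, extended by continuity with $\mathsf k(0)=1$.

\section{An exact formula for the volume}\label{s:exact}

\subsection{A differential system}

For $\re t>0$ and $p,k\ge1$, set
\[
\phi_p(t):=\beta_p\e^{-pt},\qquad\M_{pk}(t):=\frac n2\,\frac p{p+k}\,\phi_p\phi_k,\qquad\N:=\operatorname{diag}(1,2,3,\dots),
\]
and write $\langle x,x'\rangle:=\sum_{k\ge1}x_kx_k'$. The matrix $\N^{-1/2}\M\N^{1/2}=\N^{1/2}\M^\top\N^{-1/2}$ has entries bounded in modulus by $\e^{-2\re t}/(\pi(p+k))$. By Hilbert's inequality, its norm on $\ell^2$ is at most $\e^{-2\re t}<1$.

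Furthermore, $\M$ and $\M^\top$ send sequences of polynomial growth to exponentially decaying sequences. It follows that $1\pm\M$ and $1\pm\M^\top$ are injective on sequences of polynomial growth, and that they are inverted on rapidly decaying sequences by absolutely convergent Neumann series. Define
\[
G:=(1-\M)^{-1}\phi,\qquad H:=(1+\M)^{-1}\phi,\qquad a:=1+\frac n2\langle\phi,G\rangle .
\]
These depend only on $n$ and $t$. The functions $G_p$, $H_p$ and $a$ are power series in $\e^{-t}$ which converge in the unit disc. Those for $G_p$ and $a$ have non-negative coefficients, and $|H_p(t)|\le G_p(\re t)$. We use square brackets for the variable $\e^{-t}$, so that $G_p[\e^{-t}]=G_p(t)$. A value at $t=0$ means the limit as $t\downarrow0$.

\begin{prop}\label{p:system}
For $\re t>0$, the function $a$ does not vanish, and
\begin{gather}
G=a\,(1+\M^\top)^{-1}\phi,\qquad H=a^{-1}(1-\M^\top)^{-1}\phi,\label{eq:transp}\\
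G_p'=-p\,a^2H_p,\qquad H_p'=-p\,a^{-2}G_p .\label{eq:dirac}
\end{gather}
For real $t>0$, we have $H_p>0$ and $0<G_p\le\min(1,a\phi_p)$.
\end{prop}

\begin{proof}
Directly from the definitions,
\[
\M+\M^\top=\tfrac n2\,\phi\phi^\top,\qquad\M'=-\tfrac n2\,\N\phi\phi^\top,\qquad\M\N=\N\M^\top,\qquad\phi'=-\N\phi .
\]
Let $\bar a:=1-\frac n2\langle\phi,H\rangle$. The first relation turns $G=\phi+\M G$ and $H=\phi-\M H$ into
\begin{equation}\label{eq:GMt}
G=a\phi-\M^\top G,\qquad H=\bar a\phi+\M^\top H .
\end{equation}
Thus $\langle\phi,H\rangle=\bar a\langle\phi,(1-\M^\top)^{-1}\phi\rangle=\bar a\langle\phi,G\rangle$. This reads $1-\bar a=\bar a(a-1)$, that is $a\bar a=1$, and \eqref{eq:transp} follows. Next,
\begin{align*}
G'&=(1-\M)^{-1}(\phi'+\M'G)=-a(1-\M)^{-1}\N\phi=-a\N(1-\M^\top)^{-1}\phi=-a^2\N H,\\
H'&=(1+\M)^{-1}(\phi'-\M'H)=-\bar a(1+\M)^{-1}\N\phi=-\bar a\N(1+\M^\top)^{-1}\phi=-a^{-2}\N G .
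\end{align*}
For real $t$, the positivity of $H_p$ follows from \eqref{eq:transp}, and $G_p\le a\phi_p$ follows from \eqref{eq:GMt}. Finally,
\[
\beta_p\sum_{k\ge0}\frac p{p+k}\beta_k=p\beta_p\int_0^1x^{p-1}(1-x)^{-1/2}\,\dd x=1 .
\]
Hence $\phi+\M\mathbf 1\le\mathbf 1$, and by induction all partial sums of the Neumann series of $G$ are at most $1$.
\end{proof}

\subsection{The Laplace transform of the volume}

The face weights enter only through the two functions
\begin{equation}\label{eq:UD}
U:=-\frac12\langle\tilde q,H\rangle,\qquad D:=-\frac12\langle\N\tilde q,G\rangle=\frac{G_1}{2h}-\frac12\sum_{k\ge1}kq_kh^{-k}G_k .
\end{equation}
By Lemma~\ref{l:kappa} and the bound $G_p\le a\phi_p$, they are holomorphic functions of $\e^{-t}$ in the unit disc. By \eqref{eq:dirac}, $-U'=D/a^2$.

\begin{prop}\label{p:exact}
For $|u|<1$ and $p\ge1$,
\begin{equation}\label{eq:exact}
U[\kappa(u)]=u,\qquad h^pF_p'(u)=G_p[\kappa(u)],\qquad|\kappa'(u)|\le C\,\frac{a[|\kappa(u)|]}{1-|\kappa(u)|}.
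\end{equation}
In particular, $U$ is a decreasing bijection from $(0,\infty)$ onto $(0,1)$, the function $D$ is positive on $(0,\infty)$, and for $t\ge0$,
\begin{equation}\label{eq:laplace}
h^pF_p\ \EE^{(p)}\big[U(t)^V\big]=\int_t^\infty\frac{G_p(x)D(x)}{a(x)^2}\,\dd x .
\end{equation}
\end{prop}

\begin{proof}
Let $u\in(0,1)$, $\e^{-t}=\kappa(u)$ and $E_k:=\tilde q_k+nX_k(u)$. Equation \eqref{eq:linear} for $p\ge1$ says that $(1+\M^\top)E=\tilde q$. The case $p=0$ then gives
\[
u=-\tfrac12\langle\phi,E\rangle=-\tfrac12\langle(1+\M)H,E\rangle=-\tfrac12\langle H,\tilde q\rangle=U(t).
\]
By Lemma~\ref{l:kappa}, the series in \eqref{eq:linear} converges locally uniformly in $|u|<1$, and Cauchy's estimate gives $X_k'(u)=O(\sqrt k)$. Differentiating in $u$, we obtain for $p\ge0$
\begin{equation}\label{eq:diff}
\frac{X_p'}{\phi_p}=-\frac{\kappa'}{2\kappa}\langle\N\phi,E\rangle-\frac n2\sum_{k\ge1}\frac k{p+k}\phi_kX_k' .
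\end{equation}
The left-hand side equals $1$ when $p=0$. Subtracting this case from the general one yields $X'=\phi+\M X'$, so that $X'=G(t)$. The first two identities in \eqref{eq:exact} extend to $|u|<1$ by analytic continuation. They imply $U'\ne0$ on $(0,\infty)$, as well as \eqref{eq:laplace}.

The case $p=0$ of \eqref{eq:diff} now becomes
\[
4h\,a[\kappa(u)]=\kappa'(u)\,(1-\Sigma(u)),\qquad\Sigma(u):=2h\sum_{k\ge1}k\beta_kh^{-k}\hat q_k(u)\,\kappa(u)^{k-1},
\]
and this also extends to $|u|<1$. It shows that $\Sigma<1$ on $(0,1)$, so $\Sigma(1)\le1$. Since $\hat q_2(1)>0$, the term $k=2$ gives $|\Sigma(u)|\le\Sigma(1)-c(1-|\kappa(u)|)$. The bound on $\kappa'$ follows.
\end{proof}

\section{Estimates on the differential system}\label{s:est}

\subsection{The function $a$}

\begin{lem}\label{l:a}
For $t>0$ we have $0\le-ta'(t)/a(t)\le\frac12-b$, and this quantity tends to $\frac12-b$ as $t\to0$. In particular, $a$ is regularly varying at $0$ with index $b-\frac12$. Moreover, for all $p\ge1$,
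\begin{equation}\label{eq:sandwich}
1-\frac1{2pt}\le\frac{G_p(t)}{a(t)\phi_p(t)}\le1 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:dirac},
\begin{equation}\label{eq:aprime}
-a'=\tfrac n2\langle\N\phi,G\rangle+\tfrac n2a^2\langle\N\phi,H\rangle .
\end{equation}
Inserting \eqref{eq:transp}, we get $-a'/a=2\sum_{j\text{ even}}J_j$, where
\[
J_j(t):=\frac n2\langle\N\phi,(\M^\top)^j\phi\rangle=\sum_{p_0,\dots,p_j\ge1}\ \prod_{i=0}^j\Big(\frac n2\,p_i\beta_{p_i}^2\e^{-2tp_i}\Big)\prod_{i=1}^j\frac1{p_{i-1}+p_i}.
\]
Write $tJ_j(t)$ as an integral over $x\in(0,\infty)^{j+1}$, with $p_i=\lceil x_i/t\rceil$. The integrand is bounded by its limit as $t\to0$. Therefore $tJ_j(t)$ is at most $(\frac n{2\pi})^{j+1}I_j$ and converges to this value, where
\[
I_j:=\int\e^{-2\sum_ix_i}\,(x_j+x_0)\,\Pi(x)\,\dd x,\qquad\Pi(x):=\frac1{x_j+x_0}\prod_{i=1}^j\frac1{x_{i-1}+x_i}.
\]
By cyclic symmetry, we may replace $x_j+x_0$ in $I_j$ by $\frac2{j+1}\sum_ix_i$. Now put $x_i=x_0\e^{\xi_i}$ and integrate over $x_0$. This shows that $(j+1)I_j$ is the value at $0$ of the $(j+1)$-fold convolution of $1/(2\cosh(\xi/2))$. The Fourier transform of this function is $\pi/\cosh(\pi s)$, so
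\[
I_j=\frac1{(j+1)\pi}\int_0^\infty\Big(\frac\pi{\cosh\pi s}\Big)^{j+1}\dd s .
\]
Since $n/2=\cos\pi b$, summing over even $j$ gives
\[
2\sum_{j\text{ even}}\Big(\frac n{2\pi}\Big)^{j+1}I_j=\frac1\pi\int_0^\infty\ln\frac{\cosh\pi s+\cos\pi b}{\cosh\pi s-\cos\pi b}\,\dd s=\frac12-b .
\]
For the last equality, note that the integral vanishes at $b=\frac12$, and differentiate in $b$ using $\int_0^\infty(\cosh x+\cos\vartheta)^{-1}\dd x=\vartheta/\sin\vartheta$. Dominated convergence in $j$ proves the first claims.

Finally, by \eqref{eq:GMt} and \eqref{eq:aprime},
\[
0\le a-\frac{G_p}{\phi_p}=\frac n2\sum_{k\ge1}\frac k{p+k}\phi_kG_k\le-\frac{a'}p\le\frac a{2pt}.\qedhere
\]
\end{proof}

\subsection{Convergence towards Bessel functions}

Introduce the rescaled functions
\[
\widetilde a_p(x):=\frac{a(x/p)}{a(1/p)},\qquad\widetilde G_p(x):=\frac{G_p(x/p)}{\beta_p\,a(1/p)},\qquad\widetilde H_p(x):=\frac{a(1/p)}{\beta_p}H_p(x/p).
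\]
By Lemma~\ref{l:a}, $\widetilde a_p(x)\to x^{b-1/2}$ locally uniformly on $(0,\infty)$, and
\begin{equation}\label{eq:dom}
\widetilde a_p(x)^{-2}\le1\vee x,\qquad\widetilde G_p(x)\,\widetilde a_p(x)^{-2}\le\e^{-x}(1\vee x)^{1/2}.
\end{equation}

\begin{lem}\label{l:bessel}
\begin{enumerate}
\item[(i)] As $p\to\infty$, $\widetilde G_p(x)\to\sqrt{2/\pi}\,x^bK_b(x)$ locally uniformly on $(0,\infty)$, and $\widetilde H_p(x)\to\sqrt{2/\pi}\,2^{-b}\Gamma(1-b)\,\mathsf k(x)$ uniformly on $[0,\infty)$.
\item[(ii)] For all $p\ge1$ and $t>0$, we have $c\le pH_p(0)<\infty$ and $H_p(t)\le CH_p(0)\e^{-pt/2}$.
\item[(iii)] If $t\to0$ and $pt\to x\in[0,\infty)$, then $H_p(t)/H_p(0)\to\mathsf k(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $H_p$ vanishes at infinity, \eqref{eq:dirac} and \eqref{eq:dom} give
\begin{equation}\label{eq:resc}
\widetilde G_p'=-\widetilde a_p^{\,2}\widetilde H_p,\qquad\widetilde H_p(x)=\int_x^\infty\widetilde G_p\,\widetilde a_p^{-2}\le C\e^{-x/2}.
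\end{equation}
By the Arzel\`a--Ascoli theorem, the sequence $(\widetilde G_p)$ is relatively compact for locally uniform convergence on $(0,\infty)$. By \eqref{eq:resc}, any limit $g$ solves $(x^{1-2b}g')'=x^{1-2b}g$. By \eqref{eq:sandwich}, it also satisfies $g(x)\sim x^{b-1/2}\e^{-x}$ at infinity. The solutions of this equation are spanned by $x^bK_b$ and an exponentially growing function, so $g=\sqrt{2/\pi}\,x^bK_b$. By dominated convergence, $\widetilde H_p$ tends uniformly to $-x^{1-2b}g'=\sqrt{2/\pi}\,x^{1-b}K_{1-b}$. This proves (i).

The numbers $\widetilde H_p(0)$ are positive and have a positive limit, so they are bounded below. Then (ii) follows from \eqref{eq:resc} and $a(1/p)\le a(1)\sqrt p$. For (iii), we may assume that $p\to\infty$ or that $p$ is constant. The first case follows from (i), and in the second case $x=0$.
\end{proof}

\subsection{The function $D$}

Let $I(t):=\int_0^ta^2/G_1^2$. This is finite, because $\int_0^\infty a^2H_1=G_1(0)\le1$. By Lemma~\ref{l:a} and Karamata's theorem, $I$ is regularly varying at $0$ with index $2b$. This includes the case $b=0$ \cite[Proposition 1.5.9b]{BGT}.

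\begin{lem}\label{l:D}
\begin{enumerate}
\item[(i)] The function $D/G_1$ is non-decreasing on $(0,\infty)$, and $D\ge cI$ on $(0,1]$.
\item[(ii)] For $r\in(0,1]$ and $\re z>0$, we have $|D(rz)|\le C(1\vee|z|)D(r)$.
\item[(iii)] If $n=2$, then $D$ is slowly varying at $0$. If $\q$ has finite support, then $D(t)\sim C$ or $D(t)\sim CI(t)$ as $t\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_k:=kH_kG_1-H_1G_k$. By \eqref{eq:dirac},
\[
(G_k/G_1)'=-\omega_k\,I',\qquad\omega_k'=-(k^2-1)\,G_1G_k/a^2 .
\]
Since $\omega_k$ vanishes at infinity, it is positive and decreasing for $k\ge2$. So $\Delta:=D/G_1$ satisfies
\[
\Delta'=\Omega\,I',\qquad\Omega:=\frac12\sum_{k\ge2}kq_kh^{-k}\omega_k ,
\]
where $\Omega$ is non-increasing, and is either positive or identically zero. In the first case $\Delta\ge\Omega(1)I$ on $(0,1]$. In the second case $\Delta$ is a positive constant. This proves (i).

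As a function of $I$, the quantity $\Delta$ is non-negative, non-decreasing and concave. Hence $1\le\Delta(\lambda t)/\Delta(t)\le I(\lambda t)/I(t)$ for $\lambda\ge1$, and the right-hand side tends to $1$ when $b=0$. If $\q$ has finite support, then $\Omega(0)<\infty$, so that either $\Delta(0)>0$ or $\Delta\sim\Omega(0)I$. This proves (iii).

For (ii), write $D=\zeta G_1-Q$, with $\zeta:=(1-q_1)/(2h)$ and $Q:=\frac12\sum_{k\ge2}kq_kh^{-k}G_k$. Since $D>0$, we have $\zeta>0$ and $Q(0)\le\zeta G_1(0)<\infty$. Both $G_1$ and $Q$ are power series in $\e^{-t}$ with non-negative coefficients, and $|1-\e^{-jrz}|\le4(1\vee|z|)(1-\e^{-jr})$ for all $j\ge0$. Therefore
\begin{align*}
|D(rz)|&\le4(1\vee|z|)\big[D(0)+Q(0)-Q(r)+\zeta(G_1(0)-G_1(r))\big]\\
&=4(1\vee|z|)\big[D(r)+2\zeta(G_1(0)-G_1(r))\big].
\end{align*}
We conclude with $G_1(0)-G_1(r)=\int_0^ra^2H_1\le CI(r)\le CD(r)$.
\end{proof}

\section{The criterion for a scaling limit}\label{s:crit}

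Define
\[
\sigma(t):=-\ln U(t),\qquad v(p):=1/\sigma(1/p).
\]
The function $\sigma$ is an increasing bijection of $(0,\infty)$, and its inverse is $\T(s):=-\ln\kappa(\e^{-s})$. As $t\to0$, we have $\sigma(t)\sim\int_0^tD/a^2$. The next result contains Theorem~\ref{A}(i), in view of Lemma~\ref{l:D}(iii).

\begin{prop}\label{p:crit}
The following are equivalent:
\begin{enumerate}
\item[(a)] $D$ is regularly varying at $0$;
\item[(b)] condition \eqref{R} holds;
\item[(c)] for some $w(p)>0$, the variable $V/w(p)$ converges in distribution to a finite limit which is not almost surely zero.
\end{enumerate}
In this case $\theta=\alpha+\frac12-b$ lies in $[2-2b,2]$, the functions $D$ and $\sigma$ are regularly varying at $0$ with indices $\theta-2+2b$ and $\theta$, and
\begin{equation}\label{eq:Fp}
h^pF_p\sim\sqrt{2/\pi}\;\theta Z\;\frac{\beta_p\,a(1/p)}{v(p)} .
\end{equation}
\end{prop}

\begin{proof}
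\step{1}{Subsequential limits.}
Call a sequence of integers $p\to\infty$ \emph{convergent} if, along it, $D(z/p)/D(1/p)$ tends to some $D_*(z)$ locally uniformly in $\re z>0$. By Lemma~\ref{l:D}(ii) and Montel's theorem, every sequence has a convergent subsequence. The limit satisfies $D_*(1)=1$ and $|D_*(z)|\le C(1\vee|z|)$. It is holomorphic, and it is non-negative and non-decreasing on $(0,\infty)$, so it is positive there. By the characterisation theorem, (a) holds if and only if all the limits $D_*$ coincide.

Set $\sigma_*(x):=\int_0^xz^{1-2b}D_*(z)\,\dd z$. Along a convergent sequence, Lemma~\ref{l:bessel}(i), the bounds \eqref{eq:dom} and dominated convergence give, for $x\ge0$,
\begin{align}
\frac{p\,a(1/p)}{\beta_pD(1/p)}\int_{x/p}^\infty\frac{G_pD}{a^2}&\longrightarrow\sqrt{\frac2\pi}\int_x^\infty z^{1-b}K_b(z)D_*(z)\,\dd z,\label{eq:sub1}\\
\frac{p\,a(1/p)^2}{D(1/p)}\,\sigma(x/p)&\longrightarrow\sigma_*(x).\label{eq:sub2}
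\end{align}
By \eqref{eq:laplace}, the integral on the left of \eqref{eq:sub1} equals $h^pF_p\,\EE^{(p)}[\e^{-\sigma(x/p)V}]$.

\step{2}{(a) implies everything else.}
Suppose that $D_*(z)=z^\rho$ along the full sequence. Lemma~\ref{l:D}(i) gives $0\le\rho\le2b$. Put $\theta=\rho+2-2b$. Then $\sigma$ has index $\theta$, and \eqref{eq:sub1} at $x=0$ combined with \eqref{eq:sub2} at $x=1$ gives \eqref{eq:Fp}. So (b) holds, with $\alpha+\frac12=\theta+b$. Moreover $v(p)\sigma(x/p)\to x^\theta$. Hence \eqref{eq:sub1} shows that the Laplace transform of $V/v(p)$ tends to \eqref{eq:limitlaw}, which gives (c).

\step{3}{(b) implies (a).}
Under (b), the sequence $h^pF_p\,p\,a(1/p)/\beta_p$ is regularly varying. Call its index $-\rho$. Take a convergent sequence with limit $D_*$, and $\lambda>0$. The sequence $\lceil p/\lambda\rceil$ is convergent too, with limit $D_*(\lambda z)/D_*(\lambda)$. Comparing \eqref{eq:sub1} at $x=0$ along the two sequences, we find
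\[
\int_0^\infty z^{1-b}K_b(z)D_*(\lambda z)\,\dd z=C\lambda^\rho\qquad\text{for all }\lambda>0 .
\]
Since $D_*$ is non-decreasing, $\rho\ge0$. So, for a suitable $C'$, the function $\psi(z):=z^{1-b}(D_*(z)-C'z^\rho)$ satisfies $\int_0^\infty K_b(sz)\psi(z)\,\dd z=0$ for all $s>0$, the integrals being absolutely convergent. By \eqref{eq:K2} and Fubini's theorem,
\[
\int_0^\infty\e^{-s^2/(4\xi)}\xi^{-b-1}\bigg(\int_0^\infty\e^{-\xi z^2}z^{-b}\psi(z)\,\dd z\bigg)\dd\xi=0\qquad\text{for all }s>0.
\]
Applying the injectivity of the Laplace transform twice gives $\psi=0$. Hence $D_*(z)=z^\rho$, whatever the sequence.

\step{4}{(c) implies (a).}
By Lemma~\ref{l:D}(iii), we may assume that $b>0$. Let $\chi$ be the Laplace transform of the limit in (c). Take a convergent sequence, and extract further so that $w(p)D(1/p)/(p\,a(1/p)^2)$ tends to some $\gamma\in[0,\infty]$. By \eqref{eq:sub1}, for $x>0$,
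\[
\EE^{(p)}\big[\e^{-\sigma(x/p)V}\big]\longrightarrow J_*(x):=C_*\int_x^\infty z^bK_b(z)\,\dd\sigma_*(z),
\]
where $C_*$ is such that $J_*(0)=1$. By \eqref{eq:sub2}, $w(p)\sigma(x/p)\to\gamma\sigma_*(x)$. If $\gamma=0$, we get $J_*\equiv1$. If $\gamma=\infty$, we get $J_*(x)\le\chi(\infty)<1$ for all $x>0$. Both are impossible, so $0<\gamma<\infty$ and $\chi(\gamma\sigma_*(x))=J_*(x)$.

Differentiating gives $-\gamma\chi'(\gamma\sigma_*(x))=C_*x^bK_b(x)$. Dividing by the limit as $x\to0$, which is finite because $b>0$, we obtain
\[
\frac{\chi'(\gamma\sigma_*(x))}{\chi'(0+)}=\frac{x^bK_b(x)}{2^{b-1}\Gamma(b)} .
\]
Since $\chi'$ is strictly increasing, $\gamma\sigma_*$ does not depend on the sequence. As $D_*(1)=1$, neither does $D_*$.
\end{proof}

\section{Proof of the local limit theorem}\label{s:proof}

We now assume \eqref{R}. Note that $\theta>1>2b$. The sequences in Theorem~\ref{B} are
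\[
A_p:=pH_p(0),\qquad\tau_m:=\T(1/m),\qquad B_m:=m^{-2}\,\Theta(1/m),\qquad\text{where }\Theta(s):=\T(s)\,a(\T(s))^2 .
\]
The functions $\T$ and $\Theta$ are regularly varying at $0$, with indices $1/\theta$ and $2b/\theta$. So $\tau_m$ and $B_m$ have the announced indices.

\subsection{Uniform asymptotics (Theorem~\ref{B})}

For $\re s>0$, Proposition~\ref{p:exact} gives
\[
\Psi_p(s):=G_p[\kappa(\e^{-s})]=\sum_mm\,h^pF_{p,m}\,\e^{-(m-1)s}.
\]
We apply Fourier inversion to $\Psi_p''$ on the line $\re s=1/m$. Only indices in $\mathcal L_p$ occur in the sum, so for $m\in\mathcal L_p$ the integrand has period $2i\pi/d$ in $s$. With $s=\lambda/m$, $\lambda=1+iy$ and $\mathcal N:=m^2A_p\Theta(1/m)$, we obtain
\begin{equation}\label{eq:cauchy}
\frac{(m-1)^2}{m^2}\cdot\frac{h^pF_{p,m}}{d\,A_pB_m}=\frac1{2\pi}\int_{|y|\le\pi m/d}\frac{\Psi_p''(\lambda/m)}{\mathcal N}\,\e^{(1-1/m)\lambda}\,\dd y .
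\end{equation}

\step{1}{The functions $\T$ and $\sigma$ at complex points.}
For $\re s\ge0$ and $|s|$ small, define $\T(s)=-\log\kappa(\e^{-s})$ with the principal branch. We claim that, uniformly as $s\to0$ in this half-plane,
\begin{equation}\label{eq:tcomplex}
\T(s)/\T(|s|)=(s/|s|)^{1/\theta}+o(1).
\end{equation}
Let $Y$ have generating function $\kappa$. For real $s\to0$ we have $1-\EE[\e^{-sY}]\sim\T(s)$, and $0<1/\theta<1$. By the Tauberian theorem \cite[Corollary 8.1.7]{BGT}, $\PP(Y>x)\sim\T(1/x)/\Gamma(1-1/\theta)$. Hence, as $\delta\to0$,
\[
(1\wedge x)\,\frac{\PP(\delta Y\in\dd x)}{\T(\delta)}\longrightarrow(1\wedge x)\,\frac{x^{-1-1/\theta}\,\dd x}{\theta\,\Gamma(1-1/\theta)}
\]
weakly as finite measures on $(0,\infty)$, the mass near $0$ being controlled by Karamata's theorem. The functions $x\mapsto(1-\e^{-\omega x})/(1\wedge x)$, for $|\omega|=1$ and $\re\omega\ge0$, are uniformly bounded and equicontinuous. Their integrals therefore converge uniformly in $\omega$, and the limit is $\omega^{1/\theta}$. This proves \eqref{eq:tcomplex}. Since $\theta>1$, the ratio $\T(s)/\T(|s|)$ stays in a compact subset of $\{\re z>0\}$ for small $s$.

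Next, $|a(rz)|\le a(r\re z)$, and Lemma~\ref{l:D}(ii) bounds $D(rz)/D(r)$. By Vitali's theorem, as $r\to0$,
\[
a(rz)/a(r)\to z^{b-1/2}\qquad\text{and}\qquad D(rz)/D(r)\to z^{\theta-2+2b},
\]
locally uniformly in $\re z>0$. Integrating $U'=-D/a^2$ from $r$ to $rz$ shows that $U(rz)\to1$ in the same sense. So $\sigma'=D/(a^2U)$ satisfies $\sigma'(rz)/\sigma'(r)\to z^{\theta-1}$ locally uniformly, and the derivatives in $z$ converge too. Also $r\sigma'(r)\sim\theta\sigma(r)$.

Thus there is $\eps>0$ with the following property. If $\re s>0$ and $|s|\le\eps$, then $t:=\T(s)$ and $r:=\T(|s|)$ satisfy
\begin{equation}\label{eq:sector}
\re t\ge cr,\qquad|\sigma'(t)|\ge c|s|/r,\qquad|\sigma''(t)|\le C|s|/r^2 .
\end{equation}

\step{2}{The integrand near the singularity.}
For $s$ as above, the identity $U(\T(s))=\e^{-s}$ gives $\T'(s)=1/\sigma'(t)$. Hence
\begin{equation}\label{eq:Psi}
\Psi_p'(s)=\frac{G_p'(t)}{\sigma'(t)},\qquad\Psi_p''(s)=\frac{G_p''(t)}{\sigma'(t)^2}-\frac{G_p'(t)\,\sigma''(t)}{\sigma'(t)^3}.
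\end{equation}
For real $x>0$, \eqref{eq:dirac} and Lemma~\ref{l:bessel}(ii) give $|G_p'(x)|\le CA_pa(x)^2\e^{-px/2}$. Since $G_p$ has non-negative coefficients,
\[
|G_p'(t)|\le|G_p'(\re t)|,\qquad|G_p''(t)|\le G_p''(\re t)\le\frac2{\re t}\Big|G_p'\Big(\frac{\re t}2\Big)\Big| .
\]
Together with \eqref{eq:sector} and Lemma~\ref{l:a}, this yields
\[
|\Psi_p''(s)|\le CA_p\,\Theta(|s|)\,|s|^{-2}\,\e^{-cp\T(|s|)} .
\]
Fix $\delta\in(2b/\theta,1)$. By Potter's bound, decreasing $\eps$ if necessary, we have for $\lambda=1+iy$ with $|\lambda|\le\eps m$ and all $p\ge1$,
\begin{equation}\label{eq:major}
|\Psi_p''(\lambda/m)|/\mathcal N\le C|\lambda|^{\delta-2}\,\e^{-cp\tau_m}.
\end{equation}
The right-hand side is integrable in $y$.

\step{3}{The rest of the contour.}
For large $m$, the points with $|\lambda|>\eps m$ correspond to values $u=\e^{-s}$ in the compact set $\{|u|\le1,\ \eps/2\le|\arg u|\le\pi/d\}\cup\{0\}$. On this set $|\kappa(u)|\le\varrho$ for some $\varrho<1$, by Lemma~\ref{l:kappa}.

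At these points $\kappa'$ is bounded, by \eqref{eq:exact}. Differentiating $U[\kappa(u)]=u$ twice gives $\kappa''=-(\kappa')^3\,\partial_\kappa^2U[\kappa]$, so $\kappa''$ is bounded as well. We have $|G_p[z]|\le|z|^pa[|z|]$, so by Cauchy's estimate the first two derivatives of $G_p[z]$ are $O(\e^{-cp})$ on $|z|\le\varrho$. Therefore $|\Psi_p''|\le C\e^{-cp}$ on this part of the contour. Since $A_p\ge c$, its contribution to \eqref{eq:cauchy} is at most
\[
\frac{C\e^{-cp}}{m\,\Theta(1/m)}=o\big(\e^{-cp\tau_m}\big),
\]
uniformly in $p$, because $2b/\theta<1$. Combining this with Step 2, we get for all large $m$ and all $p\ge1$
\begin{equation}\label{eq:upper}
h^pF_{p,m}\le CA_pB_m\,\e^{-cp\tau_m}.
\end{equation}

\step{4}{Passing to the limit.}
Consider a sequence of pairs $(p,m)$ such that $m\in\mathcal L_p$, $m\to\infty$ and $p\tau_m\to x\in[0,\infty)$. For real $s\to0$, equations \eqref{eq:Psi} and \eqref{eq:dirac} give
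\[
-\Psi_p'(s)=A_p\,\frac{a(t)^2}{\sigma'(t)}\,\frac{H_p(t)}{H_p(0)}\sim A_p\,\frac{\Theta(s)}{\theta s}\,\frac{H_p(t)}{H_p(0)},\qquad t=\T(s).
\]
By Lemma~\ref{l:bessel}(iii), for real $\lambda>0$,
\[
-\frac m{\mathcal N}\,\Psi_p'(\lambda/m)\longrightarrow L_x(\lambda):=\frac1\theta\,\lambda^{2b/\theta-1}\,\mathsf k(x\lambda^{1/\theta}).
\]
Since $|\Psi_p'(s)|\le|\Psi_p'(\re s)|$, Vitali's theorem extends this convergence to $\re\lambda>0$, and to the derivatives. By \eqref{eq:major} and Step 3, the right-hand side of \eqref{eq:cauchy} therefore tends to
\begin{equation}\label{eq:inv}
\frac1{2\pi}\int_{\mathbb R}-L_x'(1+iy)\,\e^{1+iy}\,\dd y .
\end{equation}
Every $x\ge0$ arises from some such sequence. So \eqref{eq:major} also gives $|L_x'(\lambda)|\le C|\lambda|^{\delta-2}\e^{-cx}$ on $\re\lambda=1$. It follows that \eqref{eq:inv} is continuous in $x\in[0,\infty)$ and bounded by $C\e^{-cx}$.

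The function $L_x$ is the Laplace transform of a continuous function $l_x$ on $(0,\infty)$. Indeed, using \eqref{eq:y2f} when $x>0$,
\[
l_0(y)=\frac{y^{-2b/\theta}}{\theta\,\Gamma(1-2b/\theta)},\qquad l_x(y)=\frac{2^b\theta Z}{\Gamma(1-b)}\,x^{-2\theta-2b}\,y^2f(yx^{-\theta}).
\]
Thus $-L_x'$ is the Laplace transform of $y\,l_x(y)$, and Fourier inversion shows that \eqref{eq:inv} equals $l_x(1)=\Phi(x)$.

We have shown that $h^pF_{p,m}/(dA_pB_m)-\Phi(p\tau_m)\to0$ along every sequence on which $p\tau_m$ converges. By compactness, this holds uniformly when $p\tau_m$ is bounded. In addition, both terms are at most $C\e^{-cp\tau_m}$. Theorem~\ref{B} follows, with $c/2$ in place of $c$.\qed

\subsection{Proof of Theorem~\ref{A} and Corollary~\ref{C}}

\begin{proof}[Proof of Theorem~\ref{A}]
Part (i), the range of $\theta$ and the regular variation of $v$ were proved in Section~\ref{s:crit}. Write $v=v(p)$ and $y=m/v$, and extend $B$ to real arguments by the same formula. We have $\T(1/v)=1/p$, so $A_pB_v=H_p(0)a(1/p)^2/v^2$. By Lemma~\ref{l:bessel}(i) and \eqref{eq:Fp},
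\begin{equation}\label{eq:norm}
\frac{A_pB_v}{h^pF_p}\sim\frac{\Gamma(1-b)}{2^b\theta Z}\cdot\frac1v .
\end{equation}
For $y$ in a compact subset of $(0,\infty)$, we have $B_m/B_v\to y^{-2-2b/\theta}$ and $p\tau_m\to y^{-1/\theta}$ uniformly. Theorem~\ref{B}, \eqref{eq:norm} and \eqref{eq:Phi} then show that $\frac vd\PP^{(p)}(V=m)-f(y)\to0$, uniformly for such $y$ with $m\in\mathcal L_p$.

It remains to control small and large $y$. Since $V>p$, only large values of $m$ have positive probability when $p$ is large. So \eqref{eq:upper} and Potter's bounds apply. For every $\eps>0$ and all large $p$, they give
\[
v\,\PP^{(p)}(V=m)\le C_\eps\begin{cases}y^{-2-2b/\theta+\eps}&\text{if }y\ge1,\\ y^{-3}\exp(-cy^{-1/3})&\text{if }y\le1,\end{cases}
\]
where we used $2b/\theta<1$ and $1/\theta\ge1/2$. The limit $f$ obeys the same bounds. This proves the weighted estimate in (ii). The convergence in distribution and the convergence of moments follow by dominated convergence in the corresponding Riemann sums.

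If $n<2$, the first moment is among these moments, which gives (iii). If $n=2$, then $\theta=2$ and $Z=1$. Lemma~\ref{l:two} below gives $\beta_pa(1/p)\sim\sqrt{\pi/2}/\ln p$, so \eqref{eq:Fp} becomes $h^pF_p\sim2/(v(p)\ln p)$. By \eqref{eq:exact} and the same lemma, $h^pF_p\overline V(p)=G_p(0)=1$. Hence $v(p)\sim2\overline V(p)/\ln p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
(i) Here $\tau_m=m^{-1/2+o(1)}$, so $p\tau_m\to0$ uniformly in the stated range, and $\Phi(0)=\frac12$. Lemma~\ref{l:two} gives $A_p=\frac4{\pi^2}\sum_{k\le p}\frac1{2k-1}$ and $\Theta(1/m)\sim2\pi^2/(\ln m)^2$. Now apply Theorem~\ref{B}.

(ii) The function $a$ depends only on $n$. Apply \eqref{eq:Fp} and Theorem~\ref{A}(iii) to one non-generic critical model on quadrangulations with this value of $n$. By \eqref{eq:known}, we get $\beta_pa(1/p)\sim Cp^{-b}$, that is, $a(t)\sim Ct^{b-1/2}$.

Now let $\q$ have finite support. By Lemma~\ref{l:D}(iii), $D(t)\sim C$ or $D(t)\sim Ct^{2b}$. So $\sigma(t)\sim Ct^\theta$, with $\theta=2-2b$ (dense phase) or $\theta=2$ (dilute phase). Hence $B_m\sim Cm^{-2-2b/\theta}$, and Theorem~\ref{B} concludes the proof.
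\end{proof}

\appendix
\section{Closed formulas in the case $n=2$}\label{s:app}

This appendix uses only Proposition~\ref{p:system}. The values found for $G_p(0)$ and $H_p(0)$ agree with the functions $h^\downarrow_{1}(p)$ and $h^\downarrow_{-1}(p)$ of \cite{Bud18}.

\begin{lem}\label{l:two}
Let $n=2$. Then, for all $p\ge1$,
\[
G_p(0)=1,\qquad pH_p(0)=\frac4{\pi^2}\sum_{k=1}^p\frac1{2k-1},\qquad\text{and}\qquad a(t)^2\sim\frac{\pi^2}{2t(\ln t)^2}\quad\text{as }t\to0 .
\]
\end{lem}

\begin{proof}
Set $\phi_0:=1$ and $S_p:=\sum_{j\ge0}\phi_j\phi_{j+p}$ for $p\ge0$. For $N\ge0$ and $p\ge1$, a partial fraction decomposition in $p$ gives
\[
\frac{\beta_{N+p}}{p\,\beta_p}=\frac{(p+\frac12)(p+\frac32)\cdots(p+N-\frac12)}{p(p+1)\cdots(p+N)}=\sum_{k=0}^N\frac{\beta_k\beta_{N-k}}{p+k}.
\]
Comparing the coefficients of $\e^{-(p+2N)t}$, we deduce that $S_p=\phi_p\sum_{k\ge0}\frac p{p+k}\phi_kS_k$. So the sequence $(S_p/S_0)_{p\ge1}$ solves $G=\phi+\M G$, and therefore $G_p=S_p/S_0$. Since $\sum_{k=0}^N\beta_k\beta_{N-k}=1$,
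\[
a=\frac1{S_0}\sum_{k\ge0}\phi_kS_k=\frac{(1-\e^{-2t})^{-1/2}}{S_0},\qquad\text{while}\qquad S_0=\sum_{j\ge0}\beta_j^2\e^{-2jt}\sim\frac1\pi\ln\frac1t .
\]
This gives the asymptotics of $a$. By Parseval's identity and dominated convergence, as $t\to0$,
\[
S_0-S_p=\frac1{2\pi}\int_0^{2\pi}\frac{1-\cos p\vartheta}{|1-\e^{-t+i\vartheta}|}\,\dd\vartheta\longrightarrow\frac1\pi\int_0^\pi\frac{\sin^2px}{\sin x}\,\dd x=\frac2\pi\sum_{k=1}^p\frac1{2k-1}.
\]
Hence $G_p(0)=1$ and $(1-G_p(t))\ln(1/t)\to2\sum_{k\le p}\frac1{2k-1}$. On the other hand, \eqref{eq:dirac} gives
\[
1-G_p(t)=p\int_0^ta^2H_p\sim pH_p(0)\,\frac{\pi^2}{2\ln(1/t)} .
\]
Comparing the two expressions identifies $pH_p(0)$.
\end{proof}

\begin{thebibliography}{DHPW25}\small

\bibitem[AD22]{AD} E.~A\"id\'ekon and W.~Da Silva. Growth-fragmentation process embedded in a planar Brownian excursion. \emph{Probab. Theory Related Fields} 183, 2022.

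\bibitem[ADH24]{ADH} E.~A\"id\'ekon, W.~Da Silva and X.~Hu. The scaling limit of the volume of loop--$O(n)$ quadrangulations. arXiv:2402.04827.

\bibitem[BBD23]{BBD} G.~Borot, J.~Bouttier and B.~Duplantier. Nesting statistics in the $O(n)$ loop model on random planar maps. \emph{Comm. Math. Phys.} 404, 2023.

\bibitem[BBG12]{BBG} G.~Borot, J.~Bouttier and E.~Guitter. A recursive approach to the $O(n)$ model on random maps via nested loops. \emph{J. Phys. A} 45, 2012.

\bibitem[BD25]{BD} N.~Berestycki and W.~Da Silva. The self-dual point of Fortuin--Kasteleyn planar maps is critical. arXiv:2512.05867.

\bibitem[BDG04]{BDG} J.~Bouttier, P.~Di Francesco and E.~Guitter. Planar maps as labeled mobiles. \emph{Electron. J. Combin.} 11, 2004.

\bibitem[BE20]{BE} M.~Bousquet-M\'elou and A.~Elvey Price. The generating function of planar Eulerian orientations. \emph{J. Combin. Theory Ser. A} 172, 2020.

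\bibitem[BGT87]{BGT} N.~H.~Bingham, C.~M.~Goldie and J.~L.~Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[Bud16]{Bud16} T.~Budd. The peeling process of infinite Boltzmann planar maps. \emph{Electron. J. Combin.} 23, 2016.

\bibitem[Bud18]{Bud18} T.~Budd, with an appendix by L.~Chen. The peeling process on random planar maps coupled to an $O(n)$ loop model. arXiv:1809.02012.

\bibitem[Bud20]{Bud20} T.~Budd. Winding of simple walks on the square lattice. \emph{J. Combin. Theory Ser. A} 172, 2020.

\bibitem[CCM20]{CCM} L.~Chen, N.~Curien and P.~Maillard. The perimeter cascade in critical Boltzmann quadrangulations decorated by an $O(n)$ loop model. \emph{Ann. Inst. Henri Poincar\'e D} 7, 2020.

\bibitem[Cur23]{Cur} N.~Curien. \emph{Peeling Random Planar Maps}. Lecture Notes in Mathematics 2335, Springer, 2023.

\bibitem[DHPW25]{DHPW} W.~Da Silva, X.~Hu, E.~Powell and M.~D.~Wong. Scaling limits of critical FK-decorated random planar maps with $q=4$. Preprint, 2025.

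\bibitem[DLMF]{DLMF} \emph{NIST Digital Library of Mathematical Functions}. \url{https://dlmf.nist.gov}.

\bibitem[EK95]{EK} B.~Eynard and C.~Kristjansen. Exact solution of the $O(n)$ model on a random lattice. \emph{Nuclear Phys. B} 455, 1995.

\bibitem[Kam24]{Kam} E.~Kammerer. Gaskets of $O(2)$ loop-decorated random planar maps. arXiv:2411.05541.

\bibitem[Ope26]{OAI} OpenAI. Canonical conformal limits of subcritical FK planar maps; The critical Liouville quantum sphere and geometric limits of FK maps at $q=4$. Preprints, \url{github.com/openai/math}, 2026.

\end{thebibliography}

\end{document}
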